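\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\bt}{\mathbf t}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\nn}{\mathfrak n}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}

\title{Optimal Rate and Large Deviations in the Strong Convergence of Multiplicative Brownian Motions}
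\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banna, Capitaine and C\'ebron proved that the spectrum of a self-adjoint polynomial in a Brownian motion on $GL_N(\C)$ and deterministic matrices eventually lies in any fixed neighbourhood of the spectrum of its free model. We prove that the two spectra are within Hausdorff distance $O(\sqrt{\log N/N})$, uniformly in the times, and that this rate is optimal for all values of the parameters. Without deterministic matrices, the inclusion holds at the scale $(\log N/N)^{2/3}$. We also determine the exponential rate at which strong convergence fails. The norms of all polynomials in the path jointly satisfy a large deviation principle at speed $N$, governed by the energy of an adapted Hilbert--Schmidt drift acting on the free multiplicative Brownian motion.
\end{abstract}

\noindent{\small\textit{Mathematics Subject Classification:} 60B20, 46L54, 60F10, 22E30.}

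\section{Introduction}

\paragraph*{Multiplicative Brownian motions and their large-$N$ limits.}
Brownian motions on $U(N)$ and $GL_N(\C)$ are the multiplicative counterparts of the Gaussian Unitary Ensemble (GUE) and of the Ginibre ensemble. Their convergence in $*$-distribution is due to Biane \cite{Biane} in the unitary case, and to C\'ebron \cite{Ceb} and Kemp \cite{Kemp} on the general linear group. Brailovskaya, Cook, Kemp and Parraud \cite{BCKP} have since obtained the convergence of the eigenvalues. The present paper concerns convergence in operator norm.

\paragraph*{The model.}
Let $H=(H^1,H^2)$ be a pair of independent Hermitian Brownian motions, standard for the inner product $N\Tr(AB)$. For pairs we write $\beta\cdot\beta'=\beta_1\beta_1'+\beta_2\beta_2'$. Given $\lambda>0$ and $\tau\in\C$ with $|\tau-\lambda|\le\lambda$, choose $\alpha\in\C^2$ such that $|\alpha|^2=\lambda$ and $\alpha\cdot\alpha=\tau-\lambda$. The multiplicative $(\lambda,\tau)$-Brownian motion of Driver, Hall and Kemp \cite{DHK} solves
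\begin{equation}\label{sde}
dG_t=G_t\big(\alpha\cdot dH_t+\tfrac12\,\alpha\cdot\alpha\,dt\big),\qquad G_0=I_N .
\end{equation}
In the notation of \cite{BCC}, $\alpha\cdot H=iZ_{\lambda,\tau}$. Replacing $H$ by two freely independent semicircular Brownian motions gives the free multiplicative Brownian motion $g$ of Hall and Ho \cite{HH}. We realize $g$ in an algebra $\A_N\supset M_N(\C)$ with a faithful trace $\varphi_N$, in which it is free from $M_N(\C)$.

A \emph{polynomial} is a noncommutative polynomial in $X_1^{\pm1},\dots,X_p^{\pm1},Y_1,\dots,Y_r$ and their adjoints. For $\bt=(t_1,\dots,t_p)$ and deterministic matrices $A^N=(A_1^N,\dots,A^N_r)$, we write $Q(G_\bt,A^N)$ for the value of $Q$ at $X_i=G_{t_i}$, $Y_i=A_i^N$.

\paragraph*{Strong convergence.}
Haagerup and Thorbj{\o}rnsen \cite{HT} proved the convergence of norms of polynomials in GUE matrices, and Collins, Dahlqvist and Kemp \cite{CDK} treated the unitary Brownian motion. The general case is the main theorem of Banna, Capitaine and C\'ebron \cite[Theorem 1.1]{BCC}. It states that if $Q$ is self-adjoint, the $A^N$ are uniformly bounded, and $\bt$ and $\delta>0$ are fixed, then almost surely, for large $N$,
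\begin{equation}\label{incl}
\spec Q(G_\bt,A^N)\subset\spec Q(g_\bt,A^N)+(-\delta,\delta).
\end{equation}
Wei and Yin \cite{WY} recently proved strong convergence for a class of Hermitian diffusions, uniformly in time and without a rate.

It is natural to ask how small $\delta$ can be in \eqref{incl}, and how likely the inclusion is to fail. For polynomials in GUE and deterministic matrices, Parraud \cite{Par} reached $\delta=N^{-1/2+\varepsilon}$. For the norm of a polynomial in GUE matrices, Chen, Garza-Vargas and van Handel \cite{CGH} obtained an upper bound with error $\sqrt{\log N/N}$. Large deviations of the top of the spectrum were established by Donati-Martin and Ma\"ida \cite{DM} for one Hermitian Brownian motion, by Austin \cite{Aus} for polynomials in Haar unitaries, and by Guionnet, Husson and Reker \cite{GHR1,GHR2} for Kronecker matrices and polynomials in Gaussian matrices. These results do not cover $G_t$, which is non-normal and is not a polynomial in finitely many such matrices. To our knowledge, both questions were open for this process.

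\paragraph*{Results.}
The first result is an optimal form of \eqref{incl}. It is two-sided and uniform in the times. We denote the Hausdorff distance by $d_H$.

\begin{theorem}\label{thm:rate}
Let $Q$ be a self-adjoint polynomial and let $T,R>0$. There are $C,c>0$, depending only on $\lambda,Q,T,R$, such that for all $N\ge2$, all $A^N$ with $\max_i\|A_i^N\|\le R$, and all $\delta$ with $C\sqrt{\log N/N}\le\delta\le1$,
\[
\PP\Big(\sup_{\bt\in[0,T]^p}d_H\big(\spec Q(G_\bt,A^N),\spec Q(g_\bt,A^N)\big)>\delta\Big)\le e^{-cN\delta^2}.
\]
In particular, the supremum is almost surely $O(\sqrt{\log N/N})$.
\end{theorem}

Neither the rate nor the exponent can be improved, even for the one-sided inclusion at a single time.

\begin{proposition}\label{prop:opt}
Fix $(\lambda,\tau)$, $p=1$ and a time $t>0$. Each of the following holds for some self-adjoint $Q$, some uniformly bounded $A^N$ and some $c,C>0$.
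\begin{enumerate}
\item[(i)] With probability tending to one, \eqref{incl} fails for $\delta=c\sqrt{\log N/N}$.
\item[(ii)] For all small $\delta>0$, $\liminf_N\frac1N\log\PP(\eqref{incl}\text{ fails})\ge-C\delta^2$.
\end{enumerate}
\end{proposition}

The deterministic matrices are responsible for this obstruction.

\begin{theorem}\label{thm:edge}
Let $Q$ be self-adjoint and $r=0$. There are $C,c>0$, depending only on $\lambda,Q,T$, such that for $N\ge 2$ and $C(\log N/N)^{2/3}\le\delta\le1$,
\[
\PP\Big(\spec Q(G_\bt)\subset\spec Q(g_\bt)+(-\delta,\delta)\ \text{ for all }\bt\in[0,T]^p\Big)\ge1-e^{-cN\delta^{3/2}}.
\]
\end{theorem}

These are the exponents of the Tracy--Widom regime. We do not prove a matching lower bound for Theorem \ref{thm:edge}.

To obtain an exact exponential rate, one must assume some convergence of $A^N$. We allow strongly convergent matrices with spikes.
\begin{itemize}
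\item[(H)] $A_i^N=B_i^N+\sum_{j,k=1}^{m}\zeta_{ijk}\,w_j^N(w_k^N)^*$, where $m\ge0$ and the scalars $\zeta_{ijk}$ are fixed. The tuple $B^N$ converges strongly to a tuple $\bb$ in a $C^*$-algebra with a faithful trace. The deterministic vectors $w_j^N\in\C^N$ are such that $\langle w_j^N,P(B^N)w_k^N\rangle$ converges for every polynomial $P$.
\end{itemize}
Take $g$ free from $\bb$ for a faithful trace $\varphi$, and set $\A^t=C^*(\bb,g_s:s\le t)$ and $\A=\A^T$. By Lemma \ref{lem:iso} below, there is a representation $\mathcal W$ of $\A$, generated by vectors $w_1,\dots,w_m$, such that $\langle w_j,P(g_\bt,\bb)w_k\rangle$ is the limit in probability of $\langle w_j^N,P(G_\bt,B^N)w_k^N\rangle$. Let $\A$ act on $\cK=\cK_T$, where
\[
\cK_t=\overline{\textstyle\sum_j\A^tw_j}\ \oplus\ L^2(\A^t,\varphi)^{\oplus\infty},
\]
and define $\ba$ on $\cK$ by $a_i=b_i+\sum\zeta_{ijk}w_jw_k^*$.

A \emph{control} on a Hilbert space is a measurable path $u_t=(u^1_t,u_t^2)$ of pairs of self-adjoint Hilbert--Schmidt operators with finite energy
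\[
\cE(u)=\frac12\int_0^T\big(\|u_t^1\|_\HS^2+\|u_t^2\|_\HS^2\big)\,dt .
\]
Here $\|\cdot\|_\HS$ is not normalized. A control acts on a continuous path $\gamma$ of invertible operators by
\begin{equation}\label{ode}
\gamma^u_t=\Lambda_t\gamma_t,\qquad\dot\Lambda_t=\Lambda_t\,\gamma_t(\alpha\cdot u_t)\gamma_t^{-1},\qquad\Lambda_0=1 .
\end{equation}
For $\gamma=G$, this adds the drift $u_t\,dt$ to $dH_t$ in \eqref{sde}. Let $\mathcal U$ be the set of controls on $\cK$ such that $u_t^1$ and $u_t^2$ have range in $\cK_t$ for every $t$.

Finally, let $\nn(\gamma,\ba)$ denote the collection of all norms $\|P(\gamma_\bt,\ba)\|$. Let $\mathcal N$ be the space of such collections, for arbitrary continuous paths and tuples. Convergence in $\mathcal N$ means convergence for every $P$, uniformly in $\bt\in[0,T]^p$.

\begin{theorem}\label{thm:ldp}
Under \textup{(H)}, $\nn(G,A^N)$ satisfies a large deviation principle in $\mathcal N$ at speed $N$. Its rate function $J$ is the lower semicontinuous envelope of
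\[
\nn\longmapsto\inf\{\cE(u):u\in\mathcal U,\ \nn(g^u,\ba)=\nn\}.
\]
It has compact level sets and vanishes only at $\nn(g,\ba)$.
\end{theorem}

\begin{cor}\label{cor:ldp}
Assume \textup{(H)}, and fix a self-adjoint $Q$ and $\bt\in[0,T]^p$. Then $\spec Q(G_\bt,A^N)$ satisfies a large deviation principle at speed $N$ for the Hausdorff metric. For all but countably many $\delta>0$,
\begin{multline*}
\lim_{N\to\infty}\frac1N\log\PP\big(\eqref{incl}\text{ fails}\big)\\
=-\inf\big\{\cE(u):u\in\mathcal U,\ \spec Q(g^u_\bt,\ba)\not\subset\spec Q(g_\bt,\ba)+(-\delta,\delta)\big\}.
\end{multline*}
\end{cor}

The proof of Theorem \ref{thm:rate} starts from a diagrammatic form of the interpolation of Collins, Guionnet and Parraud \cite{CGP}, whose multiplicative version is due to \cite{BCC}. The idea of iterating such a formula is Parraud's \cite{Par}. We iterate it about $N\delta^2$ times, in both directions, and show that no diagram is counted twice. The reverse inclusion also uses a Haagerup-type inequality, in the spirit of Bandeira, Cipolloni, Schr\"oder and van Handel \cite{BCSH}.

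For Theorem \ref{thm:edge} we compare matrices of creation operators with free ones through a polar decomposition. This device is familiar from the $q$-commutation relations \cite{DN}; see also \cite{Shl}. Theorem \ref{thm:ldp} rests on the Bou\'e--Dupuis formula and on the weak convergence method \cite{BD,DE}. That formula was used for matrices at speed $N^2$ in \cite{Dab,GJNP}. Theorem \ref{thm:ldp} takes the strong convergence of \cite{BCC} as an input, whereas Theorems \ref{thm:rate} and \ref{thm:edge} do not.

\paragraph*{Organization of the paper.}
Section \ref{sec:setup} collects the basic estimates. Section \ref{sec:idea} reduces Theorem \ref{thm:rate} to two trace bounds, which are proved in Section \ref{sec:fund}. Sections \ref{sec:edge} and \ref{sec:ldp} contain the proofs of Theorems \ref{thm:edge} and \ref{thm:ldp}. A moment bound and Proposition \ref{prop:opt} are proved in the Appendix.

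\section{Set-up, notation and basic estimates}\label{sec:setup}

Constants $C,c$ depend only on $\lambda,Q,T,R$ and may change from line to line. We let $d\ge1$ bound the degree of $Q$, write $\tr=\frac1N\Tr$, and assume that $N$ is large. The last assumption is harmless, since the ranges of $\delta$ above are empty for small $N$ when $C$ is large.

\paragraph*{A model of the free product.}
Let $(F_e)$ be an orthonormal basis of the Hermitian matrices for $N\Tr(AB)$. Then
\begin{equation}\label{magic}
\sum_eF_eMF_e=\tr(M)I_N,\qquad\sum_e\tr(MF_e)\tr(M'F_e)=N^{-2}\tr(MM').
\end{equation}
The coordinates of $H^1,H^2$ in this basis are independent real Brownian motions. Replace them by freely independent semicircular Brownian motions in a tracial von Neumann algebra $\mathcal S$. We obtain a pair of processes in $\A_N:=M_N(\C)\otimes\mathcal S$. By the free Wick formula and the first identity in \eqref{magic}, they are semicircular Brownian motions, free from each other and from $M_N(\C)$. We use them to construct $g$.

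\paragraph*{Chaos expansions.}
Iterating \eqref{sde} gives
\begin{equation}\label{chaos}
G_t=e^{t\,\alpha\cdot\alpha/2}\sum_{n\ge0}\int_{0<s_1<\dots<s_n<t}(\alpha\cdot dH_{s_1})\cdots(\alpha\cdot dH_{s_n}).
\end{equation}
The same formula with $-\bar\alpha$ in place of $\alpha$ gives $(G_t^{-1})^*$. With the factors in reverse order, the vectors $\bar\alpha$ and $-\alpha$ give $G_t^*$ and $G_t^{-1}$. The $n$-th kernel has $L^2$-norm $\sqrt{(\lambda t)^n/n!}$, so by hypercontractivity the series converges in every $L^q$, $q<\infty$.

The free analogue of \eqref{chaos} converges in operator norm. Indeed, every element $y$ of the $n$-th Wigner chaos satisfies \cite{BS,Boz}
\begin{equation}\label{haag}
\|y\|\le(n+1)\|y\|_2 .
\end{equation}

\paragraph*{Regularity of the paths.}
For a path of invertible operators with $\gamma_0=1$, set
\[
L(\gamma)=\max_\pm\sup_{0\le s<t\le T}\frac{\|\gamma_t^{\pm1}-\gamma_s^{\pm1}\|}{(t-s)^{1/4}}.
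\]
By \eqref{haag}, $L(g)\le C$. The matrix counterpart is proved in the Appendix.

\begin{lemma}\label{lem:mom}
For each integer $\nu\ge1$ there is $C_\nu$ such that $\E[L(G)^n]\le C_\nu^n$ for $1\le n\le\nu N$.
\end{lemma}

We can thus fix $L_0\ge L(g)$ with $\PP(L(G)>L_0)\le e^{-N}$. We also fix $K_0$ such that $\|Q(\gamma_\bt,A^N)\|\le K_0-1$ whenever $L(\gamma)\le L_0$.

\paragraph*{Controls.}
Let $h\le1$ be such that $T/h$ is an integer. The \emph{discretization} $\bar u$ of a control $u$ vanishes on $[0,h)$. On $[kh,(k+1)h)$, each of its components is obtained by averaging that of $u$ over $[(k-1)h,kh)$, and then replacing the eigenvalues of modulus at most $h$ by zero.

\begin{lemma}\label{lem:control}
Assume that $L(\gamma)\le L$ and $\cE(u)\le L$.
\begin{enumerate}
\item[(i)] In \eqref{ode}, $\|\Lambda_t^{\pm1}-\Lambda_s^{\pm1}\|_\HS\le C_L\sqrt{|t-s|\,\cE(u)}$. In particular, $L(\gamma^u)\le C_L$.
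\item[(ii)] We have $\cE(\bar u)\le\cE(u)$, the components of $\bar u_t$ have rank at most $2L/h^3$, and $\|(\gamma_t^{\bar u})^{\pm1}-(\gamma_t^u)^{\pm1}\|\le C_Lh^{1/4}$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $y_t=\gamma_t(\alpha\cdot u_t)\gamma_t^{-1}$. Then $\int_s^t\|y\|_\HS\le C_L\sqrt{|t-s|\cE(u)}$, and (i) follows from Gronwall's lemma.

The first two claims of (ii) follow from Jensen's inequality. Let $\bar y,\bar\Lambda$ correspond to $\bar u$. Replacing $\gamma$ by $\gamma_{kh}$ in $\int_{(k-1)h}^{kh}y$ and in $\int_{kh}^{(k+1)h}\bar y$ makes a total error $O(h^{1/4})$. The removed eigenvalues contribute $O(h)$, and the incomplete intervals contribute $O(\sqrt h)$. Hence $\sup_t\|\int_0^t(y-\bar y)\|\le C_Lh^{1/4}$. It remains to integrate by parts in
\[
\Lambda_t\bar\Lambda_t^{-1}-1=\int_0^t\Lambda_s(y_s-\bar y_s)\bar\Lambda_s^{-1}ds,
\]
noting that $\Lambda$ and $\bar\Lambda^{-1}$ have total variation at most $C_L$.
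\end{proof}

\paragraph*{The Bou\'e--Dupuis formula and concentration.}
Let $(\mathcal F_t)$ be the filtration of $H$. If $U$ is a progressively measurable control on $\C^N$, the product rule shows that $G^U$ solves \eqref{sde} driven by $H+\int_0^\cdot U_sds$. This shift has Cameron--Martin energy $N\cE(U)$. The formula of \cite{BD} therefore states that, for every bounded measurable function $\Theta$ of the path,
\begin{equation}\label{BDf}
-\frac1N\log\E\,e^{-N\Theta(G)}=\inf_U\E\big[\cE(U)+\Theta(G^U)\big].
\end{equation}

\begin{lemma}\label{lem:conc}
Let $x\in\mathbb R$, $D_x(\gamma)=\dist(x,\spec Q(\gamma_\bt,A^N))$ and $0<\theta\le1$. If the events $\{D_x(G)\le y\}$ and $\{D_x(G)\ge y'\}$ both have probability at least $e^{-N\theta}$, then $y'\le y+C\sqrt\theta$.
\end{lemma}

\begin{proof}
Apply \eqref{BDf} to $\Theta=20\theta\,\mathbf 1_{\{D_x>y\}}$. The left side is at most $\theta$, so some $U$ has expected cost at most $2\theta$. With probability at least $9/10$, we then have $\cE(U)\le20\theta$ and $D_x(G^U)\le y$. The second event gives a control $U'$ in the same way. With positive probability, both conclusions hold and $L(G)\le L_0$. On this event, Lemma \ref{lem:control}(i) yields $y'-y\le D_x(G^{U'})-D_x(G^U)\le C\sqrt\theta$.
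\end{proof}

\section{Idea of the proof}\label{sec:idea}

Fix $\bt\in[0,T]^p$, and write $Q_N=Q(G_\bt,A^N)$ and $q_N=Q(g_\bt,A^N)$. We test both spectra against a polynomial of degree of order $N$, which has a peak of width $N^{-1/2}$.

\begin{theorem}\label{thm:fund}
There are constants $K\ge2K_0$, $\varepsilon\in(0,1/2)$ and $C$ with the following property. Let $|x|\le K_0$ and $CN^{-1/2}\le\eta\le1/10$, and set
\[
k=2\lfloor\varepsilon N\rfloor,\qquad f(y)=\Big(1-\frac{(y-x)^2}{K^2}\Big)^k,\qquad\rho=\frac{k\eta^2}{K^2}.
\]
Then
\begin{align}
\E\tr f(Q_N)&\le C\eta^{-1}e^{-22\rho}\qquad\text{if }\dist(x,\spec q_N)\ge10\eta,\label{fwd}\\
\varphi_N(f(q_N))&\le C\eta^{-1}\Big(e^{-22\rho}+e^{2\rho}\,\PP\big(D_x(G)<10\eta\big)^{1/2}\Big).\label{bwd}
\end{align}
\end{theorem}

To use \eqref{bwd}, we need to know that there is enough mass near each point of the free spectrum.

\begin{lemma}\label{lem:mass}
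If $x\in\spec q_N$, then $\varphi_N(f(q_N))\ge cN^{-7}$.
\end{lemma}

\begin{proof}
We have $f(q_N)\ge0$ and $\|f(q_N)\|=1$. Define $q'$ by truncating the expansion of each letter of $q_N$ at order $N$. By \eqref{haag}, $\|q_N-q'\|\le C^N/\sqrt{N!}$, and so $\|f(q_N)-f(q')\|\le N^{-10}$. The entries $y_{ij}\in\mathcal S$ of $f(q')$ only involve chaoses of order at most $2dN^2$. By \eqref{haag} and the Cauchy--Schwarz inequality,
\[
\|f(q')\|^2\le\sum_{i,j}\|y_{ij}\|^2\le CN^6\sum_{i,j}\|y_{ij}\|_2^2=CN^7\varphi_N(f(q')^2).
\]
Hence $\varphi_N(f(q_N))\ge\varphi_N(f(q_N)^2)\ge cN^{-7}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $C\sqrt{\log N/N}\le\eta\le1/10$ with $C$ large. Note that $cN\eta^2\le\rho\le N\eta^2$.

The function $f$ is nonnegative on $\mathbb R$, and it is at least $e^{-2\rho}$ on $[x-\eta,x+\eta]$. If $\dist(x,\spec q_N)\ge10\eta$, then \eqref{fwd} gives
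\[
\PP(D_x(G)\le\eta)\le CN\eta^{-1}e^{-20\rho}.
\]
If $x\in\spec q_N$, then \eqref{bwd} and Lemma \ref{lem:mass} give $\PP(D_x(G)\le10\eta)\ge e^{-5\rho}\ge e^{-5N\eta^2}$. Lemma \ref{lem:conc} with $\theta=5\eta^2$ turns this into
\[
\PP(D_x(G)\ge C\eta)\le e^{-5N\eta^2}.
\]
Apply the first bound at the relevant points of $\eta\mathbb Z\cap[-K_0,K_0]$, and the second on an $\eta$-net of $\spec q_N$. Do this for every $\bt$ in a grid of mesh $\eta^4$. This involves at most $N^C$ events. If none of them occurs and $L(G)\le L_0$, the Hausdorff distance is at most $C\eta$ at each point of the grid. It is then at most $C'\eta$ for every $\bt$, because $Q_N$ and $q_N$ move by at most $C\eta$ in norm within a cell. Take $\eta=\delta/C'$, with $C'\ge10$.
\end{proof}

\section{Fundamental result}\label{sec:fund}

We prove Theorem \ref{thm:fund} in four steps, after setting up the diagrams.

\paragraph*{Words and diagrams.}
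For each \emph{colour} $\kappa$ in a countable set, take an independent copy $G^\kappa$ of $G$ and a freely independent copy $g^\kappa$ of $g$, constructed as in Section \ref{sec:setup}. A \emph{strand} is a copy of an interval $I\subset[0,T]$, together with a piecewise constant colouring and one of the types $X$, $(X^{-1})^*$, $X^*$, $X^{-1}$. Its vector $\beta$ is respectively $\alpha$, $-\bar\alpha$, $\bar\alpha$, $-\alpha$.

Fix $\sigma\in[0,T]$. To evaluate a strand of type $X$, cut $I$ at $\sigma$ and at the changes of colour. Then multiply, in increasing order of time, the multiplicative increments of $g^\kappa$ over the pieces before $\sigma$ and those of $G^\kappa$ over the pieces after $\sigma$, where $\kappa$ is the colour of the piece. For the other types, take the corresponding adjoint or inverse. A \emph{word} $W$ is a finite sequence of strands and deterministic matrices. We denote by $\Phi_\sigma(W)$ the expected trace of the product of their values. Thus $\Phi_0$ is the matrix model and $\Phi_T$ is the free model.

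Place $W$ around a circle, with time increasing along strands of the first two types and decreasing along the others. A \emph{chord} $\chi$ is an unordered pair of points, on two distinct strands, with the same colour and the same time $t(\chi)$. Let $\mu$ be the complex measure on chords equal to $(\beta\cdot\beta')\,dt$ for each pair of strands. A \emph{diagram} is a finite set of chords, and diagrams with $n$ chords are integrated against $\mu^{\otimes n}/n!$. Coincidences of times have measure zero and are ignored.

Given a diagram $D$, put a matrix $F_{e_\chi}$ at both ends of each chord $\chi$. Multiply these matrices and the deterministic ones in circular order, take $\tr$, and sum over the indices $e_\chi$. Call the result $\val(W,D)$. Then
\begin{equation}\label{wick}
\Phi_\sigma(W)=\prod_{\text{strands}}e^{|I|\beta\cdot\beta/2}\int\val(W,D)\,\mathbf 1\{\text{no two chords of time}\le\sigma\text{ cross}\}\,\mu(dD).
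\end{equation}
Indeed, expand every increment as in \eqref{chaos}, in the basis $(F_e)$. The expectation of a product of multiple It\^o integrals is the sum over the pairings with no pair inside a factor \cite{Jan}. For Wigner integrals the same holds with non-crossing pairings \cite{KNPS}. This gives \eqref{wick}. The integral converges absolutely, since $|\val(W,D)|\le C_WN^{|D|}$.

\paragraph*{Step 1. Removing one crossing.}
Let $\chi,\chi'$ be crossing chords with $t(\chi')<t(\chi)$. They cut the circle into four arcs,
\[
W=W_1\bullet W_2\circ W_3\bullet W_4\,\circ,
\]
where $\bullet$ and $\circ$ mark the ends of $\chi$ and $\chi'$. Define the word $W^{\chi,\chi'}=W_1W_4W_3W_2$ with the following colours. A point of $W_i$ with colour $\kappa$ receives the colour $(\kappa,i)$ if its time is less than $t(\chi')$, and the colour $(\kappa,\lceil i/2\rceil)$ if its time is between $t(\chi')$ and $t(\chi)$. Otherwise it keeps its colour. Every chord of $W^{\chi,\chi'}$ is a chord of $W$, and the following hold.
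\begin{enumerate}
\item[(a)] A chord of $W$ fails to be a chord of $W^{\chi,\chi'}$ exactly when it is earlier than $\chi$ and crosses $\chi'$, or is earlier than $\chi'$ and crosses $\chi$.
\item[(b)] Two chords of $W^{\chi,\chi'}$ that are earlier than $\chi$ cross in $W^{\chi,\chi'}$ if and only if they cross in $W$.
\item[(c)] $\val(W,D\cup\{\chi,\chi'\})=N^{-2}\val(W^{\chi,\chi'},D)$ for each diagram $D$ of $W^{\chi,\chi'}$.
\end{enumerate}
Property (a) is the definition of the colours. For (b), each such chord lies within $W_1\cup W_2$ or within $W_3\cup W_4$. These two sets are arcs of both circles, and the cyclic order on each of them is unchanged. Property (c) follows from the identity
\[
\sum_{e,e'}\tr(M_1F_eM_2F_{e'}M_3F_eM_4F_{e'})=N^{-2}\tr(M_1M_4M_3M_2),
\]
which is a consequence of \eqref{magic}.

\begin{lemma}\label{lem:step}
For $0\le\sigma\le\sigma'\le T$,
\[
\Phi_\sigma(W)-\Phi_{\sigma'}(W)=\frac1{N^2}\iint\Phi_{t(\chi)}(W^{\chi,\chi'})\,\mu(d\chi)\mu(d\chi'),
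\]
where the integral is over crossing chords with $t(\chi')<t(\chi)$ and $\sigma<t(\chi)\le\sigma'$.
\end{lemma}

\begin{proof}
In a diagram with a crossing, let $\chi$ be the earliest chord that crosses an earlier one, and let $\chi'$ be the earliest chord that crosses $\chi$. By \eqref{wick}, the left side is the contribution of the diagrams with $\sigma<t(\chi)\le\sigma'$. By (a) and (b), a diagram $D\cup\{\chi,\chi'\}$ produces the pair $(\chi,\chi')$ if and only if $D$ is a diagram of $W^{\chi,\chi'}$ in which no two chords earlier than $\chi$ cross. Integrate over $D$, using (c) and \eqref{wick}. The exponential prefactor is the same for both words.
\end{proof}

\paragraph*{Step 2. Iteration in both directions.}
A \emph{chain} of length $j$ for $W$ is a sequence $S=(\chi_1,\chi_1',\dots,\chi_j,\chi_j')$, where $\chi_1,\chi_1'$ are crossing chords of $W$ with $t(\chi_1')<t(\chi_1)$, and the rest is a chain for $W^{\chi_1,\chi_1'}$. Let $W^S$ be the final word. Let $\mathcal C_j^+$ and $\mathcal C_j^-$ be the sets of chains for which $t(\chi_i)$ is increasing and decreasing in $i$, respectively.

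Apply Lemma \ref{lem:step} repeatedly, either always with $\sigma'=T$ or always with $\sigma=0$. For every $m\ge1$, this gives
\begin{align}
\Phi_0(W)&=\sum_{j<m}\frac1{N^{2j}}\int_{\mathcal C_j^+}\Phi_T(W^S)\,d\mu^{\otimes2j}+\frac1{N^{2m}}\int_{\mathcal C_m^+}\Phi_{t(\chi_m)}(W^S)\,d\mu^{\otimes2m},\label{exp+}\\
\Phi_T(W)&=\sum_{j<m}\frac{(-1)^j}{N^{2j}}\int_{\mathcal C_j^-}\Phi_0(W^S)\,d\mu^{\otimes2j}+\frac{(-1)^m}{N^{2m}}\int_{\mathcal C_m^-}\Phi_{t(\chi_m)}(W^S)\,d\mu^{\otimes2m}.\label{exp-}
\end{align}
The ordering of the times $t(\chi_i)$ only saves a factor $j!$, which is too little for the optimal rate. The next lemma saves $(2j)!$.

\begin{lemma}\label{lem:inj}
For either sign, a chain in $\mathcal C_j^\pm$ is determined by the unordered set of its $2j$ chords.
\end{lemma}

\begin{proof}
By induction it suffices to recover $\chi_1$ and $\chi_1'$. All the other chords are chords of $W^{\chi_1,\chi_1'}$. By (a), $\chi_1'$ is therefore the earliest chord of the set that crosses $\chi_1$ in $W$. In a decreasing chain, $\chi_1$ is the latest chord.

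In an increasing chain, we claim that no two chords earlier than $\chi_1$ cross in $W$. This identifies $\chi_1$ as the earliest chord that crosses an earlier one. The claim is clear for $j=1$. For $j\ge2$, by induction, no two chords of the remaining chain that are earlier than $\chi_2$ cross in $W^{\chi_1,\chi_1'}$. This applies to those earlier than $\chi_1$. By (b) they do not cross in $W$ either, and by (a) they do not cross $\chi_1'$.
\end{proof}

\paragraph*{Step 3. From words to resolvents.}
Let $f$ be a polynomial in one variable. Expand $f(Q)$ into words of a single colour, each letter built on $X_i$ being a strand on $[0,t_i]$. Extend \eqref{exp+} and \eqref{exp-} by linearity.

\begin{lemma}\label{lem:res}
For $f(Q)$, each integral over $\mathcal C_j^\pm$ above is an integral of terms
\begin{equation}\label{term}
\E\varphi_N\Big[\frac1{2\pi i}\oint f(z)\,M_0(z-Q_0)^{-1}M_1\cdots(z-Q_l)^{-1}M_{l+1}\,dz\Big]
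\end{equation}
against a complex measure of total variation at most $(Cj)^{2j}$, where $0^0=1$. Here $l\le4j$, and the $M_i$ are products containing at most $4j(d+1)$ strands and matrices in all. Each $Q_i$ is the value of $Q$ when all its strands follow one deterministic colouring of $[0,T]$, which depends on $i$. The contour surrounds the spectra of the $Q_i$.
\end{lemma}

\begin{proof}
Take $f(z)=z^n$. A chain touches $l\le4j$ of the $n$ factors of $Q^n$. Deleting the other factors leaves a chain for a product of $l$ monomials of $Q$, which touches each of them.

Conversely, start from such a reduced chain. Insert $Q^{n_0},\dots,Q^{n_l}$ before, between and after the monomials, with $\sum n_i=n-l$. This affects neither the crossings nor the colours of the points already present. An inserted power is never cut, so all its strands end up with the same colouring. That colouring, and the position of the power in the final word, do not depend on the $n_i$. Expanding the resolvents at infinity shows that the sum over the $n_i$ is \eqref{term}, after relabelling.

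A product of $l$ monomials has at most $dl$ strands, so $|\mu|$ has mass at most $\lambda T(dl)^2$. Let $|Q|$ be the sum of the moduli of the coefficients of $Q$. By Lemma \ref{lem:inj}, the reduced chains have total weight at most
\[
\sum_{l\le4j}|Q|^l\,\frac{(\lambda Td^2l^2)^{2j}}{(2j)!}\le(Cj)^{2j}.\qedhere
\]
\end{proof}

Concatenating increments along a deterministic colouring produces a Brownian motion of the same kind. Hence each $Q_i$ is self-adjoint, has the law of $Q_N$ when $\sigma=0$, and has the spectrum of $q_N$ when $\sigma=T$.

\paragraph*{Step 4. The estimate.}
Let $f$ and $\rho$ be as in Theorem \ref{thm:fund}, for now with arbitrary $K\ge2K_0$ and even $k\le N$. Consider a term \eqref{term} with $j\le N$.

Let $\Upsilon$ be the maximum of $2$, $R$ and the norms of the strands in the $M_i$ and $Q_i$. There are at most $CN$ such strands. Up to adjoints and inverses, each is the product of a free increment and a matrix increment. Lemma \ref{lem:mom} thus gives $\|\Upsilon\|_{L^{\nu N}}\le C_\nu'$ for every fixed $\nu$. Moreover $\|Q_i\|\le C\Upsilon^d$ and $\prod_i\|M_i\|\le\Upsilon^{4j(d+1)}$.

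Let $\Sigma=\bigcup_i\spec Q_i$. As a contour $\Gamma$, take the boundary of the union of those rectangles $[n\eta,(n+1)\eta]\times[-\eta,\eta]$, $n\in\mathbb Z$, for which $[n\eta,(n+1)\eta]$ is within distance $\eta$ of $\Sigma$. Its length is at most $C\Upsilon^d$. On $\Gamma$ we have $|\Im z|\le\eta$ and $\eta\le\dist(z,\Sigma)\le3\eta$.

For $\omega\in\C$, we have $|1-\omega^2|^2=(1-|\omega|^2)^2+4(\Im\omega)^2$. This is at most $\exp(4(\Im\omega)^2-|\omega|^2)$ if $|\omega|\le1$, and at most $4|\omega|^4$ otherwise. Taking $\omega=(z-x)/K$, we get
\[
\sup_\Gamma|f|\le e^{-22\rho}+e^{2\rho}\,\mathbf 1\{\dist(x,\Sigma)<10\eta\}+\big(C\Upsilon^{2d}/K^2\big)^k .
\]
Fix $K$, independently of $j,k,N$, so large that the last term has $L^2$-norm at most $e^{-k}\le e^{-22\rho}$.

We now bound each resolvent by $\eta^{-1}$ and use the Cauchy--Schwarz inequality. For some constant $C_1\ge1$, the term of order $j$ in \eqref{exp+} or \eqref{exp-} is at most, in modulus,
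\begin{equation}\label{est}
\frac C\eta\Big(\frac{C_1j}{N\eta^2}\Big)^{2j}\big(e^{-22\rho}+e^{2\rho}\sqrt{\mathsf p}\big).
\end{equation}
Here $\mathsf p$ is any common upper bound for the probabilities $\PP(\dist(x,\spec Q_i)<10\eta)$.

Choose $m=\lfloor N\eta^2/(eC_1)\rfloor$ and $\varepsilon=1/(48eC_1)$. Since $N\eta^2$ is large, $12\rho\le m\le N$. For $j\le m$, the middle factor in \eqref{est} is at most $e^{-2j}$. Taking $\mathsf p=1$, both remainders are at most $C\eta^{-1}e^{-2m+2\rho}\le C\eta^{-1}e^{-22\rho}$.

The other terms of \eqref{exp+} have $\sigma=T$, so we may take $\mathsf p=0$ under the hypothesis of \eqref{fwd}. The other terms of \eqref{exp-} have $\sigma=0$, so we may take $\mathsf p=\PP(D_x(G)<10\eta)$. Summing over $j$ proves Theorem \ref{thm:fund}.\qed

\section{The case without deterministic matrices}\label{sec:edge}

We now prove Theorem \ref{thm:edge}. The $C^*$-algebra of a semicircular family has no nontrivial projection (see \cite{HST}), so $\spec Q(g_\bt)$ is an interval. Let $x_+$ be its right endpoint. It suffices to prove, for fixed $\bt$, that
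\begin{equation}\label{edgegoal}
\PP\big(\max\spec Q(G_\bt)>x_++\delta\big)\le N^Ce^{-cN\delta^{3/2}}.
\end{equation}
Indeed, we can then apply this to $\pm Q$ on a grid of mesh $\delta^4$, as in Section \ref{sec:idea}.

\paragraph*{Step 1. Creation operators.}
Identify $\cH=L^2(\PP;\C^N)$ with the tensor product of $\C^N$ and the symmetric Fock space \cite{Jan}. Let $\cH_n$ be its $n$-particle subspace. For a real orthonormal basis $(h_\nu)$ of $L^2([0,T];\C^2)$, we have
\[
\int h_\nu\cdot dH=\ell_\nu+\ell_\nu^*,\qquad\ell_\nu=N^{-1/2}\sum_{i,j}E_{ij}\otimes a_{\nu ij}^*,
\]
where the $E_{ij}$ are the matrix units and the $a_{\nu ij}$ satisfy the canonical commutation relations. The row operator $\mathcal L=(\ell_\nu)_\nu:\ell^2\otimes\cH_n\to\cH_{n+1}$ satisfies
\[
\|\mathcal L\xi\|^2=\|\xi\|^2+\frac1N\sum_{\nu,\nu',i,j,j'}\langle a_{\nu'ij'}\xi_{\nu j},a_{\nu ij}\xi_{\nu'j'}\rangle .
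\]
By the Cauchy--Schwarz inequality, the last sum has modulus at most $n\|\xi\|^2$. For $n<N$, the polar part $\mathcal V=(v_\nu)_\nu$ of $\mathcal L$ is thus an isometry, and $\|\mathcal L-\mathcal V\|\le n/N$ on $\ell^2\otimes\cH_n$.

Set $\cH_n'=\cH_n$ for $n\le N$. For $n\ge N$, set $\cH'_{n+1}=\ell^2\otimes\cH'_n$ and let $\mathcal V$ be the identity map on this space. On $\bigoplus_n\cH_n'$, the $v_\nu$ are isometries with orthogonal ranges that raise the degree by one. They are therefore a multiple of the creation operators of the full Fock space, and we realize $g$ by means of the semicircular family $v_\nu+v_\nu^*$.

\paragraph*{Step 2. Comparison of multiple integrals.}
Let $k$ be a kernel of order $n$, with coefficients $k_{\nu_1\dots\nu_n}$. Its Wigner integral and its matrix It\^o integral are
\begin{align*}
I_n^{\rm free}(k)&=\sum_\nu k_\nu\sum_{s=0}^nv_{\nu_1}\cdots v_{\nu_s}v^*_{\nu_{s+1}}\cdots v_{\nu_n}^*,\\
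I_n(k)&=\sum_\nu k_\nu\sum_{\epsilon\in\{1,*\}^n}:\!\ell_{\nu_1}^{\epsilon_1}\cdots\ell_{\nu_n}^{\epsilon_n}\!:\ .
\end{align*}
The colons move every $a^*$ to the left of every $a$, and leave the order of the matrix units unchanged. We claim that, if $q+n\le N$,
\begin{equation}\label{comp}
\big\|\big(I_n(k)-I_n^{\rm free}(k)\big)|_{\cH_{\le q}}\big\|\le C^n\,\frac{q+n}N\,\|k\|_2 .
\end{equation}

For a pattern $\epsilon=(1,\dots,1,*,\dots,*)$, the corresponding operator is a product of ampliations of $\mathcal L$, of $\mathcal L^*$, and of $k$ viewed as a Hilbert--Schmidt operator. Replacing $\mathcal L$ by $\mathcal V$ one factor at a time gives a term of $I^{\rm free}_n(k)$, with an error of the required size.

It remains to bound each of the other patterns. Split it into maximal runs of creation operators and of annihilation operators. A scalar-valued $\psi$ with at most $q+n$ particles satisfies, for each $s\ge1$,
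\begin{equation}\label{run}
\sum_{\nu_1,\dots,\nu_s,i,j}\|(\ell_{\nu_1}^*\cdots\ell_{\nu_s}^*)_{ij}\psi\|^2\le2^{s-1}\sum_j\|\mathcal L^*(e_j\otimes\psi)\|^2\le2^s\,\frac{q+n}N\|\psi\|^2 .
\end{equation}
Take the matrix element of the pattern between $\xi'\in\cH_{\le q+n}$ and $\xi\in\cH_{\le q}$, and move the creation runs onto $\xi'$. Since the runs alternate, each matrix index between two runs appears once on each side of the inner product. The same is true of the two outer indices, with two exceptions. If the last run annihilates, its outer index is summed against $\xi$. If the first run creates, its outer index is summed against $\xi'$.

The matrix element therefore has the form $\sum_{\mathbf i,\nu',\nu''}k_{\nu'\nu''}\langle\Xi'_{\nu'\mathbf i},\Xi_{\nu''\mathbf i}\rangle$, where $\mathbf i$ lists the shared indices. It is at most $\|k\|_2\|\Xi'\|\|\Xi\|$. An exceptional run of length $s$ contributes a factor at most $2^{s/2}$ to these norms. By \eqref{run}, any other run contributes at most $2^{s/2}\sqrt{(q+n)/N}$. Our pattern contains an annihilation run followed by a creation run, and neither of them is exceptional. This proves \eqref{comp}.

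\paragraph*{Step 3. Conclusion.}
Define the Hermitian random matrix $Q'$ by truncating each letter of $Q(G_\bt)$ at order $\lfloor N/(4d)\rfloor$. By hypercontractivity and H\"older's inequality, $\E\|Q(G_\bt)-Q'\|\le e^{-2N}$. Write $Q'=\sum_{n\le N/4}Q_n'$, where $Q_n'$ collects the products of integrals of total order $n$. It changes the particle number by at most $n$.

Let $q\le N/2$. By \eqref{haag} and \eqref{comp}, the restriction of $Q'_n$ to $\cH_{\le q}$ has norm at most $C^{n+1}/\sqrt{n!}$, and it differs from its free analogue by at most $\frac{q+n}NC^{n+1}/\sqrt{n!}$. The compression $S$ of $Q'$ to $\cH_{\le q}$ thus satisfies $S\le x_++C(q+1)/N$. Choose $q=\lfloor cN\delta\rfloor$ so that $S\le x_++\delta/4$.

We now use the argument of Combes and Thomas \cite{CT}. Let $\mathsf N$ be the number operator, and let $S_j$ be the part of $S$ that shifts it by $j$. Then $\|S_j\|\le Ce^{-2|j|}$. For $\theta=c\sqrt\delta$ with $c$ small,
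\[
\Re\big(e^{\theta\mathsf N}Se^{-\theta\mathsf N}\big)=\sum_j\cosh(\theta j)S_j\le S+C\theta^2\le x_++\delta/2 .
\]
Let $x\ge x_++3\delta/4$ and $\psi=(x-S)^{-1}e_i$, where $e_i\in\cH_0=\C^N$. The last bound gives $\|e^{\theta\mathsf N}\psi\|\le4/\delta$. Setting $\varsigma=e^{-\theta q}$, we obtain
\[
\|e_i-(x-Q')\psi\|=\|\mathbf 1_{\mathsf N>q}Q'\psi\|\le\sum_n\frac{C^{n+1}}{\sqrt{n!}}\|\mathbf 1_{\mathsf N>q-n}\psi\|\le\frac{C\varsigma}\delta .
\]
Hence $\|\mathbf 1_{[x,x+\varsigma]}(Q')e_i\|\le C\varsigma/\delta$. Squaring and summing over $i$, the expected number of eigenvalues of $Q'$ in $[x,x+\varsigma]$ is at most $CN\varsigma^2/\delta^2$.

Cover $[x_++3\delta/4,K_0]$ by $C/\varsigma$ such intervals. Outside an event of probability $2e^{-N}$, we have $\|Q(G_\bt)\|\le K_0-1$ and $\|Q(G_\bt)-Q'\|\le\delta/4$. Since $\theta q\ge cN\delta^{3/2}$, this proves \eqref{edgegoal}.\qed

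\section{Large deviations}\label{sec:ldp}

Assume (H). Let $\cP_t$ be the $*$-algebra of polynomials in $X_s^{\pm1}$, $s\le t$, and $Y_1,\dots,Y_r$, and let $\cP=\cP_T$. Let $\mathcal D\subset\cP$ be the countable set of polynomials with coefficients in $\mathbb Q[i]$ and times in $T\mathbb Q$. By \cite[Corollary 1.2]{BCC}, for every $P\in\cP$, the norm and the normalized trace of $P(G,B^N)$ converge almost surely to those of $P(g,\bb)$.

The elements of $\mathcal N$ are $C^*$-seminorms on $\cP$, and a limit of such elements is again one of them. So $\mathcal N$ is a closed subset of a countable product of spaces $C([0,T]^p)$, and it is Polish. By the Arzel\`a--Ascoli theorem, bounds on $L(\gamma)$ and on the tuple define a relatively compact subset, on which pointwise convergence implies convergence.

In view of \eqref{BDf}, we must pass from matrix controls to controls in $\mathcal U$ and back. We prepare this in three steps.

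\paragraph*{Step 1. Future increments act freely on adapted vectors.}

\begin{lemma}\label{lem:iso}
For $P\in\cP$ and $t\in[0,T]$, there is $P^{(t)}\in\cP_t$ with the following properties.
\begin{enumerate}
\item[(i)] If $v,v'\in\C^N$ are $\mathcal F_t$-measurable and their norms are bounded in probability, then $\langle v,(P-P^{(t)})(G,B^N)v'\rangle\to0$ in probability.
\item[(ii)] The representation $\mathcal W$ exists, and $\langle\eta,(P-P^{(t)})(g,\bb)\eta'\rangle=0$ for $\eta,\eta'\in\cK_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X_s=X_t(X_t^{-1}X_s)$ for $s>t$, and centre the factors with respect to $\varphi$. This expresses $P$ as the sum of an element $P^{(t)}$ of $\cP_t$ and of products $D_0V_1D_1\cdots V_nD_n$ with $n\ge1$. Here the $V_i$ are centred polynomials in the increments after $t$, the $D_i$ belong to $\cP_t$, and $D_1,\dots,D_{n-1}$ are centred.

For (i), absorb $D_0,D_n$ into $v,v'$ and normalize these vectors. At a cost tending to zero in probability, we may assume that the matrices $D_1,\dots,D_{n-1}$ have trace zero. With $M=V_1D_1\cdots V_n$,
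\[
|\langle v,Mv'\rangle|^2=N\tr(Mv'v'^*M^*vv^*).
\]
Condition on $\mathcal F_t$ and apply Lemma \ref{lem:step} with $\sigma=0$, $\sigma'=T$. The conditional expectation of the trace is within $O(N^{-2})$ of its value for free increments, with a constant polynomial in the $\|D_i\|$. By freeness, that value is $N^{-2}\varphi_N(MM^*)$: after centring the two projections, every other term is the trace of an alternating centred product. This proves (i).

Taking $t=0$, we see that $\langle w_j^N,P(G,B^N)w_k^N\rangle$ has a deterministic limit in probability. The limits form a completely positive map, which by strong convergence extends to $\A$. Its Stinespring representation is $\mathcal W$. On $\mathcal W$, assertion (ii) follows from (i) applied to vectors $P_1(G,B^N)w_j^N$ with $P_1\in\cP_t$. On $L^2(\A)$ it follows from freeness.
\end{proof}

\paragraph*{Step 2. Finite-rank controls.}
Fix a mesh $h$ and a bound on the rank. On $[kh,(k+1)h)$, $k\ge1$, each component of a discretized control can be written as $\sum_i(v_i^+v_i^{+*}-v_i^-v_i^{-*})$, with a fixed number of vectors. We give these vectors the \emph{date} $kh$. We add $m$ \emph{marked} vectors $v_1,\dots,v_m$, of date $0$.

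In this way a finite family $v=(v_\iota)$, with dates $t_\iota$, encodes a control $u[v]$. Given a path $\gamma$ and a tuple $\bb'$ on the same space, it also determines the tuple $\ba[v]=(b_i'+\sum\zeta_{ijk}v_jv_k^*)_i$ and the \emph{Gram functional}
\[
\Psi_{\iota\iota'}(P)=\langle v_\iota,P(\gamma,\bb')v_{\iota'}\rangle,\qquad P\in\cP .
\]
Call a sequence $(\gamma^n,\bb^n)$ \emph{regular} if $L(\gamma^n)$ is bounded and, for all $P\in\cP$ and all operators $R_n$ of bounded rank,
\[
\lim_n\|P(\gamma^n,\bb^n)\|=\|P(g,\bb)\|\le\liminf_n\|P(\gamma^n,\bb^n)+R_n\| .
\]
The constant sequence $(g,\bb)$ on $\cK$ is regular, because $L^2(\A)$ occurs with infinite multiplicity. Since $\varphi$ is faithful, a sequence of matrices of growing size with $L(\gamma^n)$ bounded is regular if it converges strongly to $(g,\bb)$. This last condition need only be checked on $\mathcal D$.

\begin{lemma}\label{lem:rank}
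Suppose that, along a regular sequence, the Gram functionals of families $v^n$ converge pointwise to $\Psi$. Then $\Psi$ is the Gram functional of a family in a representation of $\A$. Moreover, $\cE(u[v^n])$ and $\nn((\gamma^n)^{u[v^n]},\ba[v^n])$ converge, to limits that depend only on $\Psi$.
\end{lemma}

\begin{proof}
The energy is a polynomial in the numbers $\Psi_{\iota\iota'}(1)$, so it converges. Consider the ultraproduct of the Hilbert spaces along any free ultrafilter. A bounded sequence of operators acts on it, with norm equal to the limit of the norms. By regularity, $(\gamma^n,\bb^n)$ defines a representation $\pi$ of $\A$, and $(v^n)$ defines a family $v$ with Gram functional $\Psi$. The solutions of \eqref{ode} pass to the ultraproduct, because the coefficients are equicontinuous on each interval of the mesh.

The subspace $\overline{\sum_\iota\pi(\A)v_\iota}$ reduces all the operators involved. On it, they are determined by $\Psi$ up to unitary equivalence. Let $s(P)$ be the norm of $P(\pi(g)^{u[v]},\ba[v])$ there. On the orthogonal complement, this operator equals $\pi(P(g,\bb))$. So the limit of the norms lies between $s(P)$ and $\max(s(P),\|P(g,\bb)\|)$.

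By Lemma \ref{lem:control}(i), the difference $P((\gamma^n)^{u[v^n]},\ba[v^n])-P(\gamma^n,\bb^n)$ is bounded in Hilbert--Schmidt norm. It is therefore arbitrarily close in operator norm to a sequence of bounded rank. By regularity, the limit of the norms is also at least $\|P(g,\bb)\|$. It thus equals $\max(s(P),\|P(g,\bb)\|)$ for every ultrafilter, which proves the lemma.
\end{proof}

\paragraph*{Step 3. Approximation in $\cK$.}
A family $\eta$ in $\cK$ is \emph{adapted} if its marked vectors are $w_1,\dots,w_m$ and $\eta_\iota\in\cK_{t_\iota}$ for all $\iota$. In this case $u[\eta]\in\mathcal U$ and $\ba[\eta]=\ba$.

\begin{lemma}\label{lem:dense}
Let $\Psi$ be the Gram functional of a family $v$ in a representation $\pi$ of $\A$. Assume that on the marked indices it agrees with that of $(w_j)$. Assume also that $\Psi_{\iota\iota'}(P)=\Psi_{\iota\iota'}(P^{(t)})$ for all $P\in\mathcal D$ and all dates $t\ge\max(t_\iota,t_{\iota'})$. Then $\Psi$ is a pointwise limit of Gram functionals of adapted families.
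\end{lemma}

\begin{proof}
We construct the approximations one date at a time, each of them using only finitely many copies of $L^2(\A)$. At date $0$ we take the $w_j$. Suppose that the Gram functional of the vectors of date less than $t$ can be approximated arbitrarily well, and call these vectors old.

Let $\cH_{\rm old}$ be the closed $\pi(\A^t)$-invariant subspace generated by the old vectors. For each $\iota$ of date $t$, write $v_\iota=v_\iota'+v_\iota''$ with $v_\iota'\in\cH_{\rm old}$ and $v''_\iota\perp\cH_{\rm old}$. First approximate $v_\iota'$ in norm by a sum $\sum_{\kappa\text{ old}}\pi(y_{\iota\kappa})v_\kappa$ with $y_{\iota\kappa}\in\A^t$. Then choose a sufficiently accurate approximation $(\eta_\kappa)$ of the old family, and put $\eta_\iota'=\sum_\kappa y_{\iota\kappa}\eta_\kappa\in\cK_t$.

The map $(y_{\iota\iota'})\mapsto\sum\langle v_\iota'',\pi(y_{\iota\iota'})v_{\iota'}''\rangle$ is a positive functional on a matrix algebra over $\A^t$. Since $\A^t$ acts faithfully on $L^2(\A^t)$, this functional is a weak-$*$ limit of finite sums of vector functionals \cite[Proposition 3.4.1]{Dix}. In other words, the Gram functional of $(v''_\iota)$ on $\cP_t$ is approximated by that of vectors $\eta_\iota''$ in finitely many copies of $L^2(\A^t)$. Choose copies not used so far, and set $\eta_\iota=\eta_\iota'+\eta_\iota''$.

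For the indices of date at most $t$, we have now approximated $\Psi$ on any given finite subset of $\cP_t$. By the hypothesis and Lemma \ref{lem:iso}(ii), both functionals are unchanged when $P\in\mathcal D$ is replaced by $P^{(t)}$. So the approximation holds on any given finite subset of $\mathcal D$. It extends to $\cP$, because $\mathcal D$ is dense in $\A$ and the vectors stay bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
Lemma \ref{lem:control}(i) shows that $J$ has compact level sets and vanishes only at $\nn(g,\ba)$. Let $\Theta$ be bounded and continuous on $\mathcal N$, and set
\[
V=\inf_{\mathcal N}(J+\Theta)=\inf_{u\in\mathcal U}\big[\cE(u)+\Theta(\nn(g^u,\ba))\big],\qquad V_N=\inf_U\E\big[\cE(U)+\Theta(\nn(G^U,A^N))\big].
\]
We call the quantities in brackets costs. The Laplace principle implies the large deviation principle \cite[Theorem 1.2.3]{DE}, so by \eqref{BDf} it suffices to prove that $V_N\to V$.

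We shall use the following selection argument. Suppose that some events have probabilities that do not tend to zero, and that countably many sequences of random variables converge in probability to constants. Then, along a subsequence, one can select an outcome in each event so that all these sequences converge to their limits. We always include the norms and traces of $P(G,B^N)$ for $P\in\mathcal D$, and require $L(G)\le L_0$. The selected sequence $(G,B^N)$ is then regular.

\emph{Proof that $\limsup V_N\le V$.} Take $u\in\mathcal U$. By Lemma \ref{lem:control}(ii), up to an arbitrarily small increase of its cost, we may assume that $u=u[\eta]$ with $\eta$ adapted. By Lemma \ref{lem:rank}, we may also assume that each $\eta_\iota$ is a finite sum
\[
\eta_\iota=\sum_jP_{\iota j}(g,\bb)w_j+\sum_kP'_{\iota k}(g,\bb)\Omega_k,\qquad P_{\iota j},P'_{\iota k}\in\cP_{t_\iota},
\]
where $\Omega_k$ is the unit of the $k$-th copy of $L^2(\A)$. Define $v_\iota^N$ by the same formula with $G$, $B^N$, $w_j^N$ and $\xi_k$. Here the $\xi_k$ are independent complex Gaussian vectors of covariance $I_N/N$, independent of $H$. For each value of $(\xi_k)$, the control $u[v^N]$ is progressively measurable. Its expected cost is therefore at least $V_N$.

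In probability, $\langle\xi_k,P(G,B^N)\xi_l\rangle\to\delta_{kl}\varphi(P(g,\bb))$ and $\langle w_j^N,P(G,B^N)\xi_k\rangle\to0$, as one sees from the conditional variances given $G$. So the Gram functional of $v^N$ converges in probability to that of $\eta$. By selection and Lemma \ref{lem:rank}, the cost of $u[v^N]$ converges in probability to that of $u[\eta]$. It is bounded in $L^2$ by Lemma \ref{lem:mom}, so its expectation converges too.

\emph{Proof that $\liminf V_N\ge V$.} Fix $\epsilon\in(0,1)$ and take $U^N$ with expected cost at most $V_N+\epsilon$. Then $\E\,\cE(U^N)\le2\|\Theta\|_\infty+1$. Switch off the control when its energy reaches $L$. For $L$ large, independent of $N$, this increases the expected cost by at most $\epsilon$.

Next discretize the control. By Lemma \ref{lem:control} and the uniform continuity of $\Theta$ on compact sets, this adds at most $\epsilon+o(1)$ if $h$ is small, again independently of $N$. We obtain controls $u[v^N]$ with expected cost at most $V_N+3\epsilon+o(1)$. The vectors $v_\iota^N$ can be chosen uniformly bounded and $\mathcal F_{t_\iota}$-measurable, and the marked vectors are the $w_j^N$.

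We claim that the cost of $u[v^N]$ is at least $V-\epsilon$ with probability tending to one. Otherwise, select outcomes on which it is smaller, and along which the convergences of Lemma \ref{lem:iso}(i) hold for these vectors, all dates and all $P\in\mathcal D$. Along a further subsequence, the Gram functionals converge to some $\Psi$. This limit satisfies the hypotheses of Lemma \ref{lem:dense}, so it is also the limit of the Gram functionals of adapted families $\eta^n$. By Lemma \ref{lem:rank}, the selected costs and the costs of $u[\eta^n]$ have the same limit. The former are less than $V-\epsilon$ and the latter are at least $V$, a contradiction.

Since costs are bounded below, $\liminf V_N\ge V-4\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ldp}]
For a self-adjoint $q$, a real $x$ and a large $M$, we have $\dist(x,\spec q)^2=M-\|M-(q-x)^2\|$. Thus the spectrum of $Q$ is a continuous function on $\mathcal N$, and the contraction principle gives the first claim.

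In particular, $\spec Q(G_\bt,A^N)$ converges in probability to $\spec Q(g_\bt,\ba)$. By Theorem \ref{thm:rate}, so does $\spec Q(g_\bt,A^N)$. Let $I(\delta)$ be the infimum in the statement. For $\delta'<\delta<\delta''$, Theorem \ref{thm:ldp} now shows that all limit points of $\frac1N\log\PP(\eqref{incl}\text{ fails})$ lie in $[-I(\delta''),-I(\delta')]$. The nondecreasing function $I$ has at most countably many discontinuities.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:mom}}
For a unit row vector $v$, let $y_t=v(G_t-I_N)$, so that $|vG_t|\le1+|y_t|$. By It\^o's formula and \eqref{magic}, the drift of $|y_t|^2$ is at most $C(1+|y_t|^2)$. Its quadratic variation grows at a rate at most $CN^{-1}|y_t|^2(1+|y_t|^2)$. Hence
\[
\frac d{dt}\E|y_t|^{2n}\le Cn(1+n/N)\big(\E|y_t|^{2n-2}+\E|y_t|^{2n}\big),
\]
which gives $(\E|y_t|^{2n})^{1/n}\le e^{C(1+n/N)t}-1$.

Take $n=4\nu N$. The unit sphere of $\C^N$ has a $\frac12$-net with at most $25^N$ points, so $\|G_t-I_N\|$ has $L^{2n}$-norm at most $C_\nu\sqrt t$. By the independence and stationarity of the multiplicative increments, $\|G_t-G_s\|$ has $L^{2n}$-norm at most $C_\nu\sqrt{t-s}$. The same holds for $(G^{-1})^*$, which solves \eqref{sde} with $-\bar\alpha$. Dyadic chaining then gives
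\[
\|L(G)\|_{L^{2n}}\le C_\nu\sum_{j\ge0}2^{j/4}\,2^{j/(2n)}\,2^{-j/2}\le C_\nu' .
\]
The lower moments follow from Jensen's inequality.\qed

\subsection{Proof of Proposition \ref{prop:opt}}
(i) The element $g_t$ is not a scalar, since its first chaos is nonzero. Choose $\omega\in\{1,i\}$ such that $y=\Re(\omega(g_t-\varphi(g_t)))\ne0$, and put $Y=\Re(\omega(G_t-\varphi(g_t)))$. Let $n=\lfloor N^{1/10}\rfloor$, let $\Pi$ be the projection onto the first $n$ coordinates, and let $\Delta=\mathrm{diag}(1/n,2/n,\dots,1,0,\dots,0)$. We take $A^N=(\Pi,\Delta)$ and $Q_N=\Delta+\Pi Y\Pi$.

We use a perturbation estimate on the range of $\Pi$. Let $W$ be a self-adjoint $n\times n$ matrix with operator entries, such that $\sum\|W_{ij}\|^2=O(n^2/N)$. Define a skew-adjoint $S$ by $S_{ij}=nW_{ij}/(i-j)$ for $i\ne j$, and $S_{ii}=0$. Then $\|S\|=O(n^2/\sqrt N)$, and $[S,\Delta]$ cancels the off-diagonal part of $W$. Thus
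\begin{equation}\label{pert}
e^S(\Delta+W)e^{-S}=\Delta+\mathrm{diag}(W_{ii})+O(n^4/N),\qquad n^4/N\le N^{-3/5}.
\end{equation}

Consider first the free model. By \eqref{magic}, $\sum_{e_1,\dots,e_l}|(F_{e_1}\cdots F_{e_l})_{ij}|^2=1/N$ for $l\ge1$. With \eqref{chaos} and \eqref{haag}, this gives $\|y_{ij}\|\le C/\sqrt N$. By \eqref{pert}, $\spec q_N$ lies within $C/\sqrt N$ of $\frac1n\mathbb Z$.

In the matrix model, all orders of magnitude are in probability. We have $\|Y\|=O(1)$. By \cite[Theorem 3.2]{BCC}, expected products of traces of polynomials in $G_t$ are within $O(N^{-2})$ of their free values. Hence $\tr Y=O(1/N)$ and $\tr Y^2\to\varphi(y^2)>0$.

Let $\Xi$ be an independent $N\times n$ matrix of independent complex Gaussian entries of variance $1/N$. By unitary invariance, the corner of $Y$ has the law of
\[
W=(\Xi^*\Xi)^{-1/2}\,\Xi^*Y\Xi\,(\Xi^*\Xi)^{-1/2}.
\]
Second moments show that $\Xi^*\Xi-I_n$ and $\Xi^*Y\Xi$ are $O(n/\sqrt N)$ in Hilbert--Schmidt norm. So $W=\Xi^*Y\Xi+O(n^2/N)$ in that norm.

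Given $Y$, the diagonal entries of $\Xi^*Y\Xi$ are independent. Each is distributed as $N^{-1}\sum_k\lambda_k(Y)\mathsf e_k$, with independent standard exponential variables $\mathsf e_k$. By the Berry--Esseen theorem, each exceeds $2c\sqrt{\log N/N}$ with conditional probability at least $N^{-1/20}$, if $c$ is small. With probability tending to one, at least one of them does. Since all of them are $o(1/n)$, \eqref{pert} produces an eigenvalue of $Q_N$ at distance more than $c\sqrt{\log N/N}$ from $\spec q_N$.

\medskip
(ii) Take $T=t$ and $A^N=e_1e_1^*$. Then (H) holds with $B^N=0$ and one marked vector $w$, and $\langle w,P(g)w\rangle=\varphi(P(g))$ for every $P$. Choose $j$ with $\alpha_j\ne0$. Let $u$ be the constant control whose $j$-th component is $\epsilon ww^*$ and whose other component vanishes. It belongs to $\mathcal U$ and has energy $t\epsilon^2/2$. By \eqref{ode},
\begin{align*}
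\langle w,g_t^uw\rangle&=\varphi(g_t)+\epsilon\alpha_j\int_0^t\varphi(g_s)\varphi(g_s^{-1}g_t)\,ds+O(\epsilon^2)\\
&=\varphi(g_t)(1+\epsilon\alpha_jt)+O(\epsilon^2).
\end{align*}
Let $Q$ be the real part of $\omega Y_1X_1Y_1$, where $\omega=1/(\alpha_jt\varphi(g_t))$. The spectrum of $Q(g_t^u,\ba)$ consists of $0$ and of the point $\Re(\omega\varphi(g_t))+\epsilon+O(\epsilon^2)$. For small $\delta$, the choice $\epsilon=2\delta$ shows that $I(\delta)\le2t\delta^2$. The claim follows from Corollary \ref{cor:ldp} and monotonicity in $\delta$.\qed

\end{document}
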